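\documentclass[11pt,twoside,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[equation]{Assumption}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\mult}{mult}
\newcommand{\nvol}{\widehat{\vol}}

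\title{Sharp Seshadri bounds for stability thresholds in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the local stability threshold of an ample line bundle $L$ at a smooth point $x$ of an $n$-dimensional variety satisfies $\delta_x(L)\geq (n+1)\,\eps(L;x)^{n-1}/L^n$, where $\eps$ is the Seshadri constant. For surfaces this is a theorem of Abban and Zhuang. We obtain it from a sharp inequality for big line bundles at arbitrary klt singularities, which reverses the volume inequality of Fujita, Liu and Blum--Jonsson. We also describe the equality cases on manifolds and derive a numerical condition for K-stability.
\end{abstract}

\section{Introduction}\label{intro}

Let $(X,\Delta)$ be a complex projective klt pair of dimension $n\geq 2$, and let $L$ be a big line bundle on $X$. For a prime divisor $F$ over $X$, let $A(F)$ be its log discrepancy and put
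\[
S(F):=\frac{1}{\vol(L)}\int_0^\infty \vol(L-tF)\,dt .
\]
The {\em stability threshold of $L$ at a closed point $x$} is
\begin{equation}\label{eq: delta}
\delta_x(L):=\inf_F\frac{A(F)}{S(F)},
\end{equation}
where $F$ runs over the divisors whose centre contains $x$. For a log Fano pair and $L=-(K_X+\Delta)$, K-semistability means that $\delta_x(L)\geq 1$ for all $x$ \cite{Fuj19, Li17, BJ}. Lower bounds for \eqref{eq: delta} are therefore what one needs in order to prove stability.

In the opposite direction there is a completely general result. Let $\nvol(x)$ be the normalized volume of the singularity \cite{Li18}, which equals $n^n$ at a smooth point outside $\Delta$. The argument of Fujita \cite{Fuj18}, Liu \cite{Liu} and Blum--Jonsson \cite{BJ} gives
\begin{equation}\label{eq: upper}
\delta_x(L)\leq \frac{n+1}{n}\left(\frac{\nvol(x)}{\vol(L)}\right)^{1/n}.
\end{equation}

For $n=2$, $\Delta=0$, $L$ ample and $x$ smooth, Abban and Zhuang \cite{AZ2} proved the lower bound
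\begin{equation}\label{eq: AZ}
\delta_x(L)\geq \frac{3\,\eps(L;x)}{L^2}.
\end{equation}
In higher dimension their theorem says that $\delta_x(L)\geq (n+1)\,\eps(L_{|Y};x)/L^n$, where $Y$ is an integral surface, smooth at $x$, cut out by $n-2$ members of $|L|$. This is the main tool in their work on hypersurfaces of small index and on Fano threefolds of Picard number one. It needs sections of $L$, however, whereas $\delta_x(L)$ only depends on the numerical class. It leaves open whether \eqref{eq: AZ} has a sharp analogue in dimension $n\geq 3$ involving the Seshadri constant of $X$ itself, and whether it has one at an arbitrary klt point. To our knowledge neither was known.

\bigskip

We answer both questions. The first answer is the following.

\begin{theorem}[Corollary \ref{cor: smooth}, Theorem \ref{thm: equality}]\label{intro-smooth}
Let $L$ be ample, and let $x$ be a smooth point of $X$ outside $\Delta$. Put $\tau:=L^n/\eps(L;x)^{n-1}$. Then
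\[
\delta_x(L)\geq \frac{n+1}{\tau}=(n+1)\,\frac{\eps(L;x)^{n-1}}{L^n}.
\]
Suppose moreover that $X$ is smooth, $\Delta=0$ and $\eps(L;x)^n<L^n$. Then a divisor $F$ in \eqref{eq: delta} attains this bound if and only if $F$ is a divisor on $X$ and $L\equiv\tau F$.
\end{theorem}

At a singular point, the ordinary blow-up has to be replaced by the valuation $u$ which minimizes the normalized volume. It has a Seshadri constant $\eps(L;u)$ (Definition \ref{def: seshadri}). We set
\[
\widehat\eps(L;x):=\frac{\eps(L;u)}{A(u)},\qquad
\lambda(L;x):=\frac{\vol(L)}{\nvol(x)\,\widehat\eps(L;x)^n}\in[1,\infty].
\]
Thus $\lambda(L;x)=1$ exactly when the Seshadri constant is as large as the volume allows.

\begin{theorem}[Theorem \ref{thm: main}, Corollary \ref{cor: two-sided}]\label{intro-main}
For any big line bundle $L$ and any closed point $x$ of the klt pair $(X,\Delta)$,
\begin{equation}\label{eq: main}
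\delta_x(L)\geq \frac{n+1}{n}\cdot\frac{\nvol(x)\,\widehat\eps(L;x)^{n-1}}{\vol(L)}
=\frac{n+1}{n}\left(\frac{\nvol(x)}{\vol(L)}\right)^{1/n}\lambda(L;x)^{-\frac{n-1}{n}} .
\end{equation}
Moreover, equality holds in \eqref{eq: upper} if and only if $\lambda(L;x)=1$.
\end{theorem}

\begin{remark}
Inequality \eqref{eq: main} is optimal in every dimension and for every rational value of $\lambda\geq1$ (Proposition \ref{prop: example}).
\end{remark}

The proof compares the Newton--Okounkov body of $L$ with a convex cone attached to the local ring at $x$. It combines:
\begin{enumerate}
\item a sharp integral inequality for a concave and a convex function on the same convex body (Proposition \ref{prop: convex}), which is the new ingredient;
\item the K-semistability of the minimizing valuation, due to Xu and Zhuang \cite{XZ}.
\end{enumerate}
Some of the ideas come from earlier work. That a Seshadri constant is the size of a simplex inside a Newton--Okounkov body is due to K\"uronya and Lozovanu \cite{KL}. Concave transforms of filtrations were introduced by Boucksom and Chen \cite{BC}; see \cite{BLQ} for filtrations of local rings. Barycentres of convex bodies are used to estimate stability thresholds along particular flags in \cite{CFST} and \cite{Hu}, within the method of \cite{AZ1}.

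\medskip

In the last part of the paper we apply these bounds to Fano varieties. For manifolds we obtain a criterion that makes no reference to linear systems.

\begin{theorem}[Corollary \ref{cor: fano}]
Let $X$ be a Fano manifold of dimension $n\geq2$ such that
\[
(-K_X)^n\leq (n+1)\,\eps(-K_X;x)^{n-1}\qquad\mbox{for all } x\in X .
\]
Then $X$ is K-stable, or $X\cong\pr^n$.
\end{theorem}

\begin{remark}
This criterion is useful when the degree is small. It does not prove the conjecture that all smooth Fano complete intersections, other than linear spaces and quadrics, are K-stable \cite[Conjectures 1.1 and 1.2]{CDG}, and we make no claim on that conjecture.
\end{remark}

\section{An inequality on convex bodies}\label{sec: convex}

We begin with an estimate in one variable, of the kind used in \cite{Fuj18, AZ2}.

\begin{lemma}\label{lem: one-variable}
Let $b\colon(0,T)\to[0,\infty)$ be concave, with $T<\infty$ and $b(0^+)\geq1$. Put $\lambda:=n\int_0^Tb^{n-1}\,d\alpha$. Then
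\[
\int_0^T\alpha\, b(\alpha)^{n-1}\,d\alpha\leq\frac{\lambda^2}{n(n+1)} .
\]
\end{lemma}
\begin{proof}
Extend $b$ by zero, and let $b_0(\alpha):=\max\{1-\alpha/\lambda,0\}$. The functions $b^{n-1}$ and $b_0^{n-1}$ have the same integral over $(0,\infty)$.

The function $b(\alpha)-1+\alpha/\lambda$ is concave on $(0,T)$ and has a non-negative limit at $0$. So there is $\alpha_0\in[0,T]$ such that it is non-negative on $(0,\alpha_0)$ and negative on $(\alpha_0,T)$. It follows that $b\geq b_0$ on $(0,\alpha_0)$ and $b\leq b_0$ on $(\alpha_0,\infty)$. Hence
\[
\int_0^\infty\alpha\,(b^{n-1}-b_0^{n-1})\,d\alpha=\int_0^\infty(\alpha-\alpha_0)(b^{n-1}-b_0^{n-1})\,d\alpha\leq0 .
\]
We conclude because $\int_0^\infty\alpha\, b_0^{n-1}\,d\alpha=\lambda^2/(n(n+1))$.
\end{proof}

We can now prove the main result of this section.

\begin{proposition}\label{prop: convex}
Let $B$ be a convex body of dimension $n-1\geq 1$, with Lebesgue measure normalized to have mass one. Let $g\colon B\to[0,\infty)$ be concave and not identically zero. Let $h\colon B\to(0,1]$ be convex, with $\inf h>0$. Put $\lambda:=\int_Bh^{-n}$. Then
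\begin{equation}\label{eq: convex}
\int_B g\,h^{-n-1}\leq\lambda^2\int_Bg .
\end{equation}
If equality holds and $\lambda>1$, then $\sup g=n\int_Bg$.
\end{proposition}
\begin{proof}
{\em Step 1: reduction to one variable.} Give $(0,1)$ the probability measure $d\mu=(n-1)t^{n-2}dt$, so that $\mu((0,t))=t^{n-1}$. Let $g^*$ be the non-increasing rearrangement of $g$ with respect to $\mu$. Its strict hypograph is
\[
\left\{(t,s)\;:\; s<\sup g,\quad 0<t<|\{g>s\}|^{1/(n-1)}\right\}.
\]
This set is convex by the Brunn--Minkowski inequality, so $g^*$ is concave. The same argument for $-h$ shows that the non-decreasing rearrangement $h^*$ of $h$ is convex. Clearly $g^*\geq0$ and $\inf h\leq h^*\leq1$.

The function $\psi:=(h^*)^{-n-1}$ is non-increasing. The Hardy--Littlewood rearrangement inequality gives
\begin{equation}\label{eq: step1}
\int_Bg\,h^{-n-1}\leq\int_0^1g^*\psi\,d\mu .
\end{equation}

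{\em Step 2: reduction to a linear function.} Let $\bar g:=\int_Bg$ and $g_0(t):=n\bar g\,(1-t)$. Since $\int(1-t)\,d\mu=1/n$, the concave function $g^*-g_0$ has mean zero. Its limit at $t=1$ is non-negative. So either it vanishes identically, or there is $t_0\in(0,1)$ such that it is negative on $(0,t_0)$ and positive on $(t_0,1)$. In the second case $(g^*-g_0)(\psi-\psi(t_0))\leq0$ everywhere. In both cases we get
\begin{equation}\label{eq: step2}
\int_0^1g^*\psi\,d\mu\leq n\bar g\int_0^1(1-t)\,\psi\,d\mu ,
\end{equation}
and equality forces $g^*=g_0$ or $\psi$ constant.

{\em Step 3: the linear case.} Consider the bounded plane region
\[
P:=\left\{(\alpha,\beta)\in\R_{>0}^2\;:\;(\alpha+\beta)\,h^*\!\left(\frac{\beta}{\alpha+\beta}\right)<1\right\}.
\]
The function defining $P$ is convex, being the homogeneous extension of a convex function. It is increasing in $\beta$, because $h^*$ is positive and non-decreasing. Therefore $P=\{0<\alpha<T,\ 0<\beta<b(\alpha)\}$ for a concave function $b$. As $h^*\leq1$, the region $P$ contains the triangle $\alpha+\beta<1$, so $b(0^+)\geq1$.

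We substitute $\alpha=\rho(1-t)$ and $\beta=\rho t$, so that $d\alpha\,d\beta=\rho\,d\rho\,dt$. This gives
\begin{align*}
\int_0^Tb^{n-1}\,d\alpha&=(n-1)\int_P\beta^{n-2}=\frac1n\int_0^1(h^*)^{-n}\,d\mu=\frac\lambda n,\\
\int_0^T\alpha\,b^{n-1}\,d\alpha&=(n-1)\int_P\alpha\beta^{n-2}=\frac1{n+1}\int_0^1(1-t)\,\psi\,d\mu .
\end{align*}
By Lemma \ref{lem: one-variable} we have $n\int(1-t)\psi\,d\mu\leq\lambda^2$. Together with \eqref{eq: step1} and \eqref{eq: step2}, this proves \eqref{eq: convex}.

Finally, suppose that equality holds and $\lambda>1$. If $\psi$ were constant, then $h=\lambda^{-1/n}$ almost everywhere. The left side of \eqref{eq: convex} would then be $\lambda^{(n+1)/n}\bar g<\lambda^2\bar g$. Hence $g^*=g_0$, and $\sup g=n\bar g$.
\end{proof}

\section{The lower bound}\label{sec: bound}

\subsection{Set-up and preliminaries}

Let $R:=\cO_{X,x}$, with maximal ideal $\fm$. For a real valuation $w$ centred at $x$, write
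\[
\fa_s(w):=\{f\in R: w(f)\geq s\},\qquad \vol(w):=\lim_{m\to\infty}\frac{n!}{m^n}\dim R/\fa_m(w).
\]
The normalized volume $\nvol(x)$ is the infimum of $A(w)^n\vol(w)$ over these valuations \cite{Li18}. We use the following known results.

\begin{theorem}\label{thm: known}
Let $x$ be a closed point of a klt pair.
\begin{enumerate}
\item {\upshape (Blum \cite{Blum}, Xu \cite{Xu}, Xu--Zhuang \cite{XZ}.)} The infimum $\nvol(x)$ is attained. The minimizer is quasi-monomial and unique up to scaling.
\item {\upshape (Liu \cite{Liu}.)} For any graded sequence $\fc_\bullet$ of $\fm$-primary ideals,
\[
\nvol(x)\leq\lct(\fc_\bullet)^n\mult(\fc_\bullet),\qquad\mbox{where }\ \mult(\fc_\bullet)=\lim_{m\to\infty}\frac{n!}{m^n}\dim R/\fc_m .
\]
\item {\upshape (Xu--Zhuang \cite{XZ}.)} If $\fa_\bullet$ and $\mathfrak b_\bullet$ are two such sequences and $\fc_m=\sum_{i=0}^m\fa_i\cap\mathfrak b_{m-i}$, then $\lct(\fc_\bullet)\leq\lct(\fa_\bullet)+\lct(\mathfrak b_\bullet)$.
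\end{enumerate}
\end{theorem}

\begin{theorem}[Kaveh--Khovanskii {\cite[Theorem 1.6]{KK}}]\label{thm: KK}
Let $\Gamma\subset\N^k$ be a semigroup generating $\Z^k$ as a group, and let $C$ be the closed convex cone that it spans. Let $C'$ be a closed convex cone with $C'\setminus\{0\}$ in the interior of $C$. Then all but finitely many points of $C'\cap\Z^k$ belong to $\Gamma$.
\end{theorem}

\begin{assumption}\label{ass}
In this section $L$ is a big line bundle, trivialized near $x$, and $u$ is a quasi-monomial valuation centred at $x$.
\end{assumption}

Let $\vol(L;u\geq t)$ be the volume of the graded series $\{s\in H^0(X,mL):u(s)\geq mt\}$. Counting conditions shows that
\begin{equation}\label{eq: count}
\vol(L;u\geq t)\geq\vol(L)-t^n\vol(u).
\end{equation}

\begin{definition}\label{def: seshadri}
The {\em Seshadri constant} $\eps(L;u)$ is the supremum of the numbers $t\geq0$ for which \eqref{eq: count} is an equality.
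\end{definition}

\begin{remark}\label{rem: seshadri}
Clearly $\eps(L;u)^n\vol(u)\leq\vol(L)$. Suppose that $L$ is ample and $u=\ord_E$, where $E$ is the exceptional divisor of a birational morphism $\pi$ and $-E$ is $\pi$-ample. Then \eqref{eq: count} is an equality as long as $\pi^*L-tE$ is nef. So our lower bounds remain true if $\eps(L;u)$ is replaced by the nef threshold. For the blow-up of a smooth point, $\eps(L;\ord_x)$ is exactly the classical constant $\eps(L;x)$, by \cite[Theorem 2.3]{Fuj18}.
\end{remark}

We now attach convex sets to these data. There are a smooth model of $X$, a closed point $\xi$ of it over $x$, and local parameters $y_1,\ldots,y_n$ at $\xi$, such that $u$ is monomial in $y_1,\ldots,y_k$ with positive weights $b_1,\ldots,b_k$. Put $\ell(\gamma):=\sum_{i\leq k}b_i\gamma_i$. Order $\N^n$ by the value of $\ell$, breaking ties lexicographically. For $f\in R\setminus\{0\}$, let $\nu(f)$ be the least exponent in the Taylor expansion of $f$ at $\xi$.

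Then $\nu$ is a valuation with value group $\Z^n$, and $u=\ell\circ\nu$. On the nonzero elements of a finite dimensional subspace of $R$, the number of values taken by $\nu$ equals the dimension. Define
\[
\Gamma:=\nu(R\setminus\{0\}),\qquad \Gamma_m:=\nu\big(H^0(X,mL)\setminus\{0\}\big).
\]
Let $C$ be the closed convex cone spanned by $\Gamma$, and put
\[
C_t:=C\cap\{\ell\leq t\},\qquad B:=C\cap\{\ell=1\}.
\]
Let $K\subset C$ be the closure of $\bigcup_m\frac1m\Gamma_m$. This is the Newton--Okounkov body of $L$. It is a convex body, and $\vol(L)=n!\,|K|$ by \cite{KK, LM}.

\begin{lemma}\label{lem: bodies}
The set $C_1$ is compact, and $\vol(u)=n!\,|C_1|$. Moreover $C_{\eps}\subset K$ for $\eps=\eps(L;u)$.
\end{lemma}
\begin{proof}
We have $\dim R/\fa_m(u)=\#\{\gamma\in\Gamma:\ell(\gamma)<m\}$. So Theorem \ref{thm: KK} gives $n!\,|C_1|=\vol(u)<\infty$. A convex set with non-empty interior and finite volume is bounded, so $C_1$ is compact.

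The set $\Gamma_m$ is contained in $mK\cap\Z^n$, and both have $m^n|K|+o(m^n)$ elements. Since $u=\ell\circ\nu$, it follows that
\[
\vol(L)-\vol(L;u\geq t)=n!\,|K\cap C_t| .
\]
Thus \eqref{eq: count} is an equality if and only if $|K\cap C_t|=|C_t|$. For $t>0$ this means $C_t\subset K$, and we conclude because $K$ is closed. (When $\eps=0$ the last assertion is not needed, and we disregard it.)
\end{proof}

In particular $B$ is a convex body of dimension $n-1$. We give it the Lebesgue measure of mass one.

\subsection{The concave function of a divisor}

Let $v$ be a positive multiple of $\ord_F$, where $F$ is a prime divisor over $X$ whose centre contains $x$. Then $v\geq0$ on $R$.

\begin{remark}\label{rem: approx}
There are divisorial valuations $v'$ centred at $x$, with $v'\geq v$ on $R$, and with $A(v')$ arbitrarily close to $A(v)$. If the centre of $v$ is $x$, take $v'=v$. Otherwise choose a log resolution on which $F$ and the preimage of $x$ are divisors with simple normal crossings. Then $F$ meets a component $F'$ of that preimage. Let $v'$ be monomial along a component of $F\cap F'$, with the same weight as $v$ on $F$ and a small rational weight on $F'$.

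By Izumi's inequality (see \cite{Li18}), $v'$ is bounded by a multiple of the $\fm$-adic order. So $v\leq c\,u$ on $R$ for some constant $c$.
\end{remark}

Let $\widehat C_v\subset\R^{n+1}$ be the closed convex cone spanned by the points $(\nu(f),0)$ and $(\nu(f),v(f))$, for $f\in R\setminus\{0\}$. By Remark \ref{rem: approx},
\[
\widehat C_v=\{(y,s): y\in C,\ 0\leq s\leq G_v(y)\}
\]
for a concave function $G_v$, homogeneous of degree one, with $0\leq G_v\leq c\,\ell$. This function is positive and continuous in the interior of $C$. Put
\[
g_v:={G_v}_{|B},\qquad \bar g_v:=\int_Bg_v .
\]
Directly from the definition we have
\begin{equation}\label{eq: G}
v(f)\leq G_v(\nu(f)),\qquad\qquad \sup_Bg_v=\sup_{f\in\fm\setminus\{0\}}\frac{v(f)}{u(f)} .
\end{equation}
Note that $g_v$ does not depend on $L$. The next proposition separates the local and the global contributions to $S(v)$.

\begin{proposition}\label{prop: S}
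Under Assumption \ref{ass}, suppose that $\eps:=\eps(L;u)>0$. Then
\begin{equation}\label{eq: S}
S(v)\leq\frac{n}{n+1}\cdot\frac{\vol(L)}{\vol(u)\,\eps^{n-1}}\cdot\bar g_v .
\end{equation}
If equality holds and $\eps^n\vol(u)<\vol(L)$, then $\sup g_v=n\,\bar g_v$.
\end{proposition}
\begin{proof}
For each $\gamma\in\Gamma_m$, choose $s_\gamma\in H^0(X,mL)$ with $\nu(s_\gamma)=\gamma$ and $v(s_\gamma)$ maximal. For every $a$, the number of $\gamma$ with $v(s_\gamma)\geq a$ is the number of values of $\nu$ on the subspace $\{v\geq a\}$, which is the dimension of that subspace. Hence
\[
S(v)=\lim_{m\to\infty}\frac{1}{m\,\#\Gamma_m}\sum_{\gamma\in\Gamma_m}v(s_\gamma),
\]
see \cite{BJ}. By \eqref{eq: G}, the sum is at most the sum of $G_v$ over $mK\cap\Z^n$. Passing to the limit in these Riemann sums, we get
\begin{equation}\label{eq: average}
S(v)\leq\frac1{|K|}\int_KG_v .
\end{equation}

By Lemma \ref{lem: bodies} we have $C_\eps\subset K\subset C$. So we can write
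\[
K=\{\rho\,\theta\;:\;\theta\in B,\ 0\leq\rho\leq\eps/h(\theta)\},
\]
where $h$ is $\eps$ times the gauge function of $K$. Thus $h$ is convex, $h\leq1$ and $\inf h>0$. Lebesgue measure on $C$ is a constant multiple of $\rho^{n-1}d\rho\,d\theta$. Integrating in $\rho$, we find
\[
\lambda:=\int_Bh^{-n}=\frac{|K|}{|C_\eps|}=\frac{\vol(L)}{\eps^n\vol(u)},\qquad\quad
\frac1{|K|}\int_KG_v=\frac{n}{n+1}\cdot\frac{\eps}{\lambda}\int_Bg_v\,h^{-n-1}.
\]
By Proposition \ref{prop: convex} the last expression is at most $\frac{n}{n+1}\,\eps\lambda\,\bar g_v$, which is the right side of \eqref{eq: S}. Equality in \eqref{eq: S} forces equality in \eqref{eq: convex}, and this gives the last assertion.
\end{proof}

It remains to bound $\bar g_v$. The following is the theorem of Xu and Zhuang that a minimizer is K-semistable \cite{XZ}. We repeat their argument, so as to have it in the present notation.

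\begin{proposition}[Xu--Zhuang]\label{prop: local}
If $u$ minimizes the normalized volume at $x$, then $A(u)\,\bar g_v\leq A(v)$.
\end{proposition}
\begin{proof}
If $v\leq v'$ on $R$, then $g_v\leq g_{v'}$. By Remark \ref{rem: approx} and homogeneity, we may therefore assume that $v=\ord_F$ is centred at $x$. Fix $t>0$ and put
\[
\fc_m:=\sum_{i=0}^m\fa_i(u)\cap\fa_{m-i}(tv).
\]
This ideal contains $\fa_m(u)$, and it contains every $f$ with $u(f)+tv(f)\geq m+1$. We have $\lct(\fa_\bullet(w))\leq A(w)$ for any $w$. So Theorem \ref{thm: known}(3) gives $\lct(\fc_\bullet)\leq A(u)+tA(v)$.

We claim that
\begin{equation}\label{eq: mult}
\mult(\fc_\bullet)\leq n!\,\big|\{y\in C:\ell(y)+tG_v(y)\leq1\}\big|=\vol(u)\int_B(1+tg_v)^{-n}.
\end{equation}
The semigroup $\widehat\Gamma:=\{(\nu(f),j): j\in\N,\ j\leq v(f)\}$ generates $\Z^{n+1}$ and spans $\widehat C_v$. Let $\Omega$ be a compact subset of the interior of $C_1$, with boundary of measure zero, on which $\ell+tG_v>1$. Choose $0<\eta<1/2$ such that $\ell+t(1-2\eta)G_v>1+\eta$ on $\Omega$.

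Let $m\gg0$ and $\gamma\in m\Omega\cap\Z^n$. By Theorem \ref{thm: KK}, the point $(\gamma,\lfloor(1-\eta)G_v(\gamma)\rfloor)$ lies in $\widehat\Gamma$. So $\gamma=\nu(f)$ for some $f$ with $v(f)\geq(1-2\eta)G_v(\gamma)$, and this $f$ belongs to $\fc_m$. Therefore
\[
\dim R/\fc_m\leq\#\big(\Z^n\cap m(C_1\setminus\Omega)\big).
\]
Letting $m\to\infty$ and then enlarging $\Omega$, we obtain \eqref{eq: mult}.

Now Theorem \ref{thm: known}(2) gives
\[
A(u)^n\leq\big(A(u)+tA(v)\big)^n\int_B(1+tg_v)^{-n}\qquad\mbox{for all }t>0 .
\]
The two sides agree at $t=0$. So the derivative of the right side at $t=0$ is non-negative, and this is the assertion.
\end{proof}

\subsection{The main inequality}

\begin{theorem}\label{thm: main}
Let $(X,\Delta)$ be a projective klt pair of dimension $n\geq2$, let $x$ be a closed point, and let $L$ be a big line bundle. Then
\[
\delta_x(L)\geq\frac{n+1}{n}\cdot\frac{\nvol(x)\,\widehat\eps(L;x)^{n-1}}{\vol(L)} .
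\]
\end{theorem}
\begin{proof}
Let $u$ be the minimizer, which is quasi-monomial by Theorem \ref{thm: known}(1). We may assume that $\eps:=\eps(L;u)>0$. Let $F$ be a prime divisor over $X$ whose centre contains $x$. Propositions \ref{prop: S} and \ref{prop: local} give
\[
S(F)\leq\frac n{n+1}\cdot\frac{\vol(L)}{A(u)\vol(u)\,\eps^{n-1}}\cdot A(F).
\]
It remains to observe that $A(u)\vol(u)\,\eps^{n-1}=\nvol(x)\,\widehat\eps(L;x)^{n-1}$.
\end{proof}

By homogeneity, the theorem holds for big $\Q$-Cartier $\Q$-divisors as well.

\begin{corollary}\label{cor: two-sided}
Inequality \eqref{eq: upper} is an equality if and only if $\lambda(L;x)=1$.
\end{corollary}
\begin{proof}
If $\lambda(L;x)=1$, then the bounds \eqref{eq: upper} and \eqref{eq: main} coincide.

For the converse, let $u$ be the minimizer and put $t_0:=(\vol(L)/\vol(u))^{1/n}$. By \eqref{eq: count},
\[
S(u):=\frac1{\vol(L)}\int_0^\infty\vol(L;u\geq t)\,dt\geq\frac{n}{n+1}\,t_0 .
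\]
Increasing the weights of $u$ slightly to rational numbers shows that $\delta_x(L)\leq A(u)/S(u)$. These two inequalities give \eqref{eq: upper}. If it is an equality, then by continuity \eqref{eq: count} is an equality for all $t\leq t_0$. So $\eps(L;u)=t_0$, that is, $\lambda(L;x)=1$.
\end{proof}

\begin{corollary}\label{cor: smooth}
Let $L$ be ample and let $x$ be a point outside $\Delta$. Let $\eps(L;x)$ be the Seshadri constant defined by the ordinary blow-up of $x$.
\begin{enumerate}
\item If $x$ is smooth, then $\displaystyle\delta_x(L)\geq(n+1)\,\frac{\eps(L;x)^{n-1}}{L^n}$.
\item If $x$ is an ordinary double point, then $\displaystyle\delta_x(L)\geq\frac{2(n-1)}{n}\,(n+1)\,\frac{\eps(L;x)^{n-1}}{L^n}$.
\end{enumerate}
\end{corollary}
\begin{proof}
In both cases the minimizer $u$ is the order of vanishing along the exceptional divisor of the blow-up; see \cite{dFEM, Li18} and \cite{LL}. The pair $(A(u),\vol(u))$ equals $(n,1)$ in the first case and $(n-1,2)$ in the second. Now apply Theorem \ref{thm: main} and Remark \ref{rem: seshadri}.
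\end{proof}

\section{The equality cases and a stability condition}\label{sec: applications}

\subsection{The equality cases}

We first check that the main inequality cannot be improved.

\begin{proposition}\label{prop: example}
For every $n\geq2$ and every rational $\lambda\geq1$, there are a klt variety $X$ of dimension $n$, an ample line bundle $L$ and a smooth point $x$, such that $\lambda(L;x)=\lambda$ and \eqref{eq: main} is an equality.
\end{proposition}
\begin{proof}
Write $\lambda=p/q$ with positive integers $p\geq q$. Let $(X,L)$ be the polarized toric variety of the simplex with vertices $0,\ pe_1,\ qe_2,\ldots,qe_n$. It is $\Q$-factorial, hence klt. The fixed point $x$ corresponding to the vertex $0$ is smooth.

We have $L^n=pq^{n-1}$ and $\eps(L;x)=q$, so $\lambda(L;x)=p/q$. The right side of \eqref{eq: main} is $(n+1)/p$. Let $F$ be the toric divisor of the facet on which the first coordinate vanishes. It contains $x$, and $A(F)=1$. Moreover $S(F)$ is the first coordinate of the barycentre, namely $p/(n+1)$. So $F$ attains the bound.
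\end{proof}

On a manifold, the extremal divisors are of the same kind as in this example. For surfaces, compare \cite{AZ2}.

\begin{theorem}\label{thm: equality}
Let $X$ be smooth, $\Delta=0$ and $L$ ample. Put $\eps:=\eps(L;x)$ and $\tau:=L^n/\eps^{n-1}$, and assume that $\eps^n<L^n$. For a prime divisor $F$ over $X$ whose centre contains $x$, the following are equivalent:
\begin{enumerate}
\item $(n+1)\,S(F)=\tau A(F)$;
\item $F$ is a divisor on $X$, and $L\equiv\tau F$.
\end{enumerate}
\end{theorem}
\begin{proof}
If (2) holds, then $\vol(L-tF)=L^n(1-t/\tau)^n$ for $0\leq t\leq\tau$, and (1) follows.

Assume (1), and take $u=\ord_x$ and $v=\ord_F$. Then equality holds in both Propositions \ref{prop: S} and \ref{prop: local}. So $\sup g_v=n\bar g_v=A(F)$. By \eqref{eq: G} this says that
\begin{equation}\label{eq: izumi}
\sup_{f\in\fm\setminus\{0\}}\frac{v(f)}{\ord_x(f)}=A(F).
\end{equation}

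Let $Z$ be the centre of $F$, and suppose that it has codimension $k\geq2$. Work near the generic point of $Z$, and let $X'\to X$ be the blow-up of $Z$, with exceptional divisor $E$. Let $f\in R$ vanish along $Z$ to order $a>0$, and let $D$ be the strict transform of its divisor. Then $D$ cuts a hypersurface of degree $a$ on the generic fibre $\pr^{k-1}$ of $E\to Z$. So $(E,\frac1aD_{|E})$ is log canonical. By inversion of adjunction, $(X',E+\frac1aD)$ is log canonical near $E$. Since $a\leq\ord_x(f)$, we get
\[
\frac{v(f)}{\ord_x(f)}\leq v\Big(E+\frac1aD\Big)\leq A_{X'}(F)=A(F)-(k-1)\,v(E)\leq A(F)-1 .
\]
Functions which do not vanish along $Z$ have $v(f)=0$. This contradicts \eqref{eq: izumi}. Hence $F$ is a divisor on $X$, and $S(F)=\tau/(n+1)$.

Put $\tau':=L^n/(L^{n-1}\cdot F)$. As $x\in F$, we have $L^{n-1}\cdot F\geq\eps^{n-1}$ by \cite[Proposition 5.1.9]{Laz}. So $\tau'\leq\tau$. The function $\vol(L-tF)^{1/n}$ is concave where it is positive, so there it lies below its tangent line at $t=0$. Thus
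\[
\vol(L-tF)\leq L^n\max\{1-t/\tau',0\}^n ,
\]
and $S(F)\leq\tau'/(n+1)$. It follows that $\tau'=\tau$ and that the last inequality is an equality for all $t\geq 0$.

For small $t$ the class $L-tF$ is ample, so $(L-tF)^n=L^n(1-t/\tau)^n$. Comparing coefficients gives
\[
L^{n-1}\cdot(L-\tau F)=L^{n-2}\cdot(L-\tau F)^2=0 .
\]
By the Hodge index theorem, $L\equiv\tau F$.
\end{proof}

\begin{remark}
In the excluded case $\eps^n=L^n$, the bound is always attained, by the exceptional divisor of the blow-up of $x$.
\end{remark}

\subsection{A stability condition for Fano varieties}

We use the valuative criterion of Fujita and Li \cite{Fuj19, Li17}, with $L=-(K_X+\Delta)$. A log Fano pair is K-semistable if $A(F)\geq S(F)$ for all prime divisors $F$ over $X$. It is K-stable if all these inequalities are strict.

\begin{corollary}\label{cor: fano}
Let $(X,\Delta)$ be a log Fano pair of dimension $n\geq2$, and let $L=-(K_X+\Delta)$. Suppose that
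\begin{equation}\label{eq: criterion}
L^n\leq\frac{n+1}{n}\,\nvol(x)\,\widehat\eps(L;x)^{n-1}\qquad\mbox{for all }x\in X .
\end{equation}
\begin{itemize}
\item[(i)] The pair is K-semistable. It is K-stable if \eqref{eq: criterion} is strict for all $x$.
\item[(ii)] Assume moreover that $X$ is smooth and $\Delta=0$, so that \eqref{eq: criterion} reads $L^n\leq(n+1)\,\eps(L;x)^{n-1}$. Then $X$ is K-stable, or $X\cong\pr^n$.
\end{itemize}
\end{corollary}
\begin{proof}
For (i), apply Theorem \ref{thm: main} at a point of the centre of each divisor $F$.

For (ii), suppose that $A(F)=S(F)$ for some $F$, and let $x$ be a point of its centre. With the notation of Theorem \ref{thm: equality}, we have $(n+1)S(F)\leq\tau A(F)$ and $\tau\leq n+1$. So $\tau=n+1$.

If $\eps^n=L^n$, then $\eps=\tau$ and $(-K_X)^n=(n+1)^n$. As $X$ is K-semistable, it is $\pr^n$ by \cite{Fuj18}. Otherwise Theorem \ref{thm: equality} gives $-K_X\equiv(n+1)F$, and $X\cong\pr^n$ by \cite{KO}.
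\end{proof}

\begin{remark}
Suppose that $\Delta=0$ and $-K_X\equiv rH$, where $H$ is ample and globally generated. Then $\eps(H;x)\geq1$ at every point \cite[Example 5.1.18]{Laz}. If $X$ has at most ordinary double points, Corollary \ref{cor: smooth} shows that $X$ is K-stable as soon as $rH^n<n+1$. If $X$ is smooth and different from $\pr^n$, then $rH^n\leq n+1$ suffices. Nothing is required of the ramification of the morphism defined by $|H|$, nor of the members of $|H|$ through a given point.
\end{remark}

\end{document}
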